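# Closed-form bounds on the Pauli suppression of atom-dimer losses in Fermi-Fermi mixtures

Claude

*Autonomous unpublished manuscript*

## Abstract

We present an analytic investigation of the decay of weakly bound dimers in collisions with fermionic atoms near a narrow Feshbach resonance. The function that describes the Pauli suppression of this decay has so far been computed numerically, one mass ratio at a time. We show that the underlying three-body equation obeys a maximum principle, and we derive closed-form upper and lower bounds on the suppression function for all mass ratios and detunings. For ⁶Li atoms colliding with ⁶Li⁴⁰K dimers, the bounds agree to within 3% over the whole measured range. We further prove that, at any temperature, the *s*-wave loss rate decreases monotonically with the mass of the colliding atom relative to that of its partner in the dimer. Solving the heavy-dimer limit exactly, we obtain a stability criterion that holds for every Fermi-Fermi mixture.

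## I. Introduction

Weakly bound dimers formed near Feshbach resonances are the starting point for molecular condensates, fermionic superfluids, and ultracold ground-state molecules [1]. Their lifetime is limited by collisional relaxation into deeply bound states. For dimers composed of fermions, this process brings two identical atoms close together, and the Pauli principle can reduce its rate by orders of magnitude [2].

Mixtures of different species have unequal masses and, typically, narrow resonances. Levinsen and Petrov [3] showed that the relaxation rate then factorizes into a bare rate constant and a suppression function. The latter depends on the mass ratio and on $R^*/a$, where $a$ is the scattering length and $R^*$ characterizes the resonance width. Jag *et al.* [4] confirmed this picture in a ⁶Li-⁴⁰K mixture. From calculations for several mass ratios, they inferred that $R^*/a\lesssim0.3$ suffices for a hundredfold suppression. Collisional losses have since been studied for LiCr [5] and DyK [6] dimers. In the LiCr experiment, they were dominated by collisions with the light atoms.

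The existing theory is largely numerical. Analytically, one knows the power law close to resonance and the limiting behavior far from it [3,4,7]. The loss rate has also been expressed through a three-body contact, which was evaluated for the nondegenerate gas with zero-range interactions [8]. To our knowledge, no closed expression with a controlled error covers the crossover in $R^*/a$, where the experiments take place. Nor is it known how far the stability criterion extends to other mass ratios and to finite temperature.

In this Article, we address these questions for the atom-dimer channel. In Sec. II, we introduce the model and establish a comparison principle. In Sec. III, we use it to bound the suppression function from both sides. In Sec. IV, we treat finite temperatures. In Sec. V, we compare with the Li-K data and discuss other mixtures. The Appendix contains the spectral representation on which the bounds rest.

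## II. Theoretical Framework

### A. Two-channel model

We consider an atom $\uparrow$ colliding with an $\uparrow\downarrow$ dimer within the model of Refs. [3,4]. The atoms interact through a closed-channel (cc) molecule. Relaxation is represented by a weak imaginary contact interaction between the atom and the cc molecule. To first order in this interaction, the rate constant is $\beta_{\rm AD}=\beta^{(0)}_{\rm AD}\eta_{\rm AD}$, where $\beta_{\rm AD}^{(0)}$ is the bare rate constant. All our statements refer to this model, which assumes that the van der Waals range is the shortest length in the problem.

We set $\hbar=2m_r=1$, with $m_r$ the $\uparrow\downarrow$ reduced mass. For $a>0$, the dimer energy is $\epsilon_0=-\kappa^2$, where $\kappa+R^*\kappa^2=1/a$. We define

$$
u=\frac{m_\uparrow}{m_\uparrow+m_\downarrow},\qquad c^2=1-u^2,\qquad
x=\kappa R^*=\frac{\sqrt{1+4R^*/a}-1}{2},\qquad y=c^2x. \tag{1}
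$$

The closed-channel fraction of the dimer is $Z=2x/(1+2x)$.

Let $F(\mathbf p)$ be the amplitude for an atom and a cc molecule with relative momentum $\mathbf p$, at total energy $E$. Eliminating the three-atom component gives the Skorniakov–Ter-Martirosian equation [3,9],

$$
\Big[R^*(c^2p^2-E)+\sqrt{c^2p^2-E}-\frac1a\Big]F(\mathbf p)
+\int\frac{d^3q}{2\pi^2}\,\frac{F(\mathbf q)}{p^2+q^2+2u\,\mathbf p\cdot\mathbf q-E}=0. \tag{2}
$$

The operator on the left is $R^*$ times the inverse of the resolvent $(\hat H-E)^{-1}$ restricted to the atom-cc molecule sector.

At the collision threshold $E=\epsilon_0$, the Fourier transform $f(\rho)$ of the scattering solution is isotropic, bounded, continuous, and smooth for $\rho>0$. With the normalization $f(\infty)=1$,

$$
\eta_{\rm AD}=Zf(0)^2\equiv Z/\Phi^2. \tag{3}
$$

### B. Comparison principle

We measure lengths in units of $1/\kappa$ and introduce the heat operator $P_t=e^{t\nabla^2}$. With the measure $d\lambda=d\tau/\sqrt{4\pi\tau^3}$ on $\tau>0$, we have

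$$
\sqrt s=\int d\lambda\,(1-e^{-s\tau}),\qquad
\frac{e^{-\alpha\rho}}{\rho}=\int d\lambda\,e^{-\alpha^2\tau-\rho^2/4\tau}.
$$

We write the denominator in Eq. (2) as $(\mathbf p+u\mathbf q)^2+1+c^2q^2$ and transform to position space. This gives $Lf=0$, where $L=-y\nabla^2+\mathcal K$ and, for isotropic $v$,

$$
\mathcal Kv(\rho)=\int d\lambda\,e^{-\tau}\Big[v(\rho)-(P_{c^2\tau}v)(\rho)+e^{-\rho^2/4\tau}(P_{c^2\tau}v)(u\rho)\Big]. \tag{4}
$$

Related position-space representations have been used for three bosons [10].

The last term in Eq. (4) is the fermionic exchange. The key observation is that, after angular averaging, it is dominated pointwise by the direct term. The two combine to $-\int d^3\rho'\,W_\tau(\rho,\rho')v(\rho')$, with

$$
W_\tau=\frac{e^{-(\rho^2+\rho'^2)/4c^2\tau}}{(4\pi c^2\tau)^{3/2}}
\left[\frac{\sinh z}{z}-\frac{\sinh uz}{uz}\right]\ge0,\qquad z=\frac{\rho\rho'}{2c^2\tau}. \tag{5}
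$$

Since $\int d^3\rho'\,W_\tau=1-e^{-\rho^2/4\tau}$, we can write $L=\mathcal A+V$, where $V=e^{-\rho}/\rho$ and

$$
\mathcal Av(\rho)=-y\nabla^2v+\int d\lambda\,e^{-\tau}\!\int d^3\rho'\,W_\tau(\rho,\rho')\,[v(\rho)-v(\rho')]. \tag{6}
$$

Thus $f$ is the survival probability of a diffusion process with jumps and absorption rate $V$.

Let $v$ be as regular as $f$, with $Lv\ge0$ for $\rho>0$ and $v(\infty)=0$. Then $v\ge0$. To see this, note that $L(1/\rho)>0$ for $\rho>0$, because $P_t(1/\rho)\le1/\rho$. If $v+\delta/\rho$ were negative somewhere for some $\delta>0$, it would have a negative minimum at a finite $\rho>0$. There, $\mathcal A$ would give a nonpositive contribution and $V$ a negative one, which is a contradiction. Letting $\delta\to0$ proves the claim.

We apply this to the difference between $f$ and a trial function $H$ with $H(0),H(\infty)>0$. The result is the comparison principle

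$$
LH\ge0\ \Rightarrow\ \Phi\ge\frac{H(\infty)}{H(0)},\qquad
LH\le0\ \Rightarrow\ \Phi\le\frac{H(\infty)}{H(0)}. \tag{7}
$$

## III. Atom-Dimer Relaxation at Threshold

In this Section, we first state the bounds and discuss their limits. We then construct the trial functions that prove them.

### A. Bounds on the suppression function

Let $\gamma=1/(1-u)=1+m_\uparrow/m_\downarrow$ and $\vartheta=\max(0,\,1-u-u^2/6)$. For any mass ratio and any $R^*/a>0$, the function $\Phi$ in $\eta_{\rm AD}=Z/\Phi^2$ satisfies

$$
\Phi\ge1+\frac1y+\frac{u^2}{4y(y+1-u)}, \tag{8a}
$$

$$
\Phi\ge1+\frac1y+\frac{(2u-1)^2}{4u\,y(y+\vartheta)}\qquad(u\ge1/2), \tag{8b}
$$

and

$$
\Phi\le{}_1F_1\!\Big(-\gamma;2;-\frac{2}{\gamma y}\Big), \tag{9a}
$$

$$
\Phi\le\frac{1+1/y}{1-5u^2/(16y^2)}\qquad(16y^2>5u^2). \tag{9b}
$$

Here ${}_1F_1$ is the confluent hypergeometric function. For equal masses, the right-hand side of Eq. (9a) is $1+1/y+1/(6y^2)$.

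Equations (8a) and (9b) give an elementary formula with an explicit error,

$$
\Big(1-\frac{5u^2}{8y^2}\Big)\bar\eta\le\eta_{\rm AD}\le\bar\eta,\qquad
\bar\eta=\frac{2x}{1+2x}\Big(\frac{y}{1+y}\Big)^2. \tag{10}
$$

This formula is exact for light atoms, $u\to0$, at every detuning.

Close to resonance, one has $\eta_{\rm AD}\propto(R^*/a)^{2\nu_s+1}$ [3]. Our bounds imply $1\le\nu_s\le\gamma$, and $\nu_s\ge2$ for $m_\uparrow/m_\downarrow\ge6.9$, where $\vartheta=0$. For comparison, $\nu_s\approx1.01$ and $2.02$ at the Li-K mass ratios $1/6.64$ and $6.64$ [4].

### B. Upper bounds on the loss rate

Our starting point is the increasing function

$$
h(\rho)=1-\frac{1-e^{-\rho}}{\rho},\qquad h(0)=0,\quad h(\infty)=1,\quad \nabla^2h=V.
$$

It solves the problem for $u=0$ and $R^*=0$, as found by Alzetto, Combescot, and Leyronas [11]. Since $\mathcal K1=V$, we have for all parameters

$$
L(y+h)=\mathcal Kh\equiv\mathcal R .
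$$

The residual $\mathcal R$ is independent of the detuning. It vanishes for $u=0$. For $u>0$, we show in the Appendix that

$$
\mathcal R=\int_1^\infty d\mu\,\sigma(\mu)S_\mu(\rho),\qquad S_\mu=\frac{e^{-\rho}-e^{-\mu\rho}}{\rho},\qquad\sigma\ge0, \tag{11}
$$

with $\sigma=1/u$ for $1<\mu<2u$. We also show that

$$
\mathcal R\le uVh,\qquad
\frac{u^2}{4}\le b\equiv\int_1^\infty d\mu\,\sigma(\mu)\Big(1-\frac1\mu\Big)\le\frac{5u^2}{16}. \tag{12}
$$

To compensate for the residual, we use $v_\mu=h(\rho)-h(\mu\rho)/\mu$. This function obeys $\nabla^2v_\mu=S_\mu$ and increases from $0$ to $1-1/\mu$. Define

$$
D=P_{c^2\tau}v_\mu-v_\mu=\int_0^{c^2\tau}dt\,P_tS_\mu .
$$

The function $S_\mu$ is positive and radially decreasing, so $D(u\rho)\ge D(\rho)$. Moreover, $(1-\nabla^2)S_\mu=(\mu^2-1)e^{-\mu\rho}/\rho\ge0$. This implies $P_tS_\mu\le e^tS_\mu$, and hence $D\le(e^{c^2\tau}-1)S_\mu$. Inserting both inequalities into Eq. (4), we obtain

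$$
\mathcal Kv_\mu\ge Vv_\mu(u\rho)-S_\mu\int d\lambda\,(e^{-u^2\tau}-e^{-\tau})(1-e^{-\rho^2/4\tau}).
$$

The last integral equals $\int_u^1dt\,(1-e^{-t\rho})$, so that

$$
\mathcal Kv_\mu\ge Vv_\mu(u\rho)-(1-u)(1-e^{-\rho})S_\mu. \tag{13}
$$

Now let $h_2=\int d\mu\,\sigma v_\mu$, which satisfies $\nabla^2h_2=\mathcal R$, $h_2(0)=0$, and $h_2(\infty)=b$. Equation (13) gives $\mathcal Kh_2\ge-(1-u)\mathcal R$. Therefore

$$
H=y+h+\frac{h_2}{y+1-u} \tag{14}
$$

obeys $LH\ge0$. Equation (7) then yields $\Phi\ge1+1/y+b/[y(y+1-u)]$, which proves Eq. (8a).

For heavy atoms, we keep the first term of Eq. (13) and take $\mu=2$. We use the concavity inequality $1-e^{-t\rho}\ge t(1-e^{-\rho})$, valid for $0\le t\le1$, in two places. First,

$$
v_2(u\rho)=\frac12\int_0^1dt\,(1-e^{-tu\rho})^2\ge\frac{u^2}{6}(1-e^{-\rho})^2,
$$

which gives $\mathcal Kv_2\ge-\vartheta S_2$. Second, the interval $1<\mu<2u$ in Eq. (11) gives $\mathcal R\ge\varepsilon S_2$, with $\varepsilon=(2u-1)^2/2u$. Hence $H=y+h+\varepsilon v_2/(y+\vartheta)$ obeys $LH\ge0$. Since $v_2(\infty)=1/2$, this proves Eq. (8b).

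### C. Lower bounds on the loss rate

The function $b-h_2$ is nonnegative and superharmonic, so Eq. (4) gives $\mathcal K(b-h_2)\ge0$. For $H=y+h-(b-h_2)/y$, we then find

$$
LH=-\mathcal K(b-h_2)/y\le0 .
$$

Thus $\Phi\le(1+1/y)/(1-b/y^2)$ for $y^2>b$, which proves Eq. (9b). Combined with the bound from Eq. (14), it also fixes the expansion at large detuning,

$$
\Phi=1+\frac1y+\frac{b}{y^2}+O(y^{-3}).
$$

To reach small detunings, we take $H=\varphi(h)$ with $\varphi$ increasing and convex. Because $W_\tau\ge0$, Eq. (6) implies

$$
\mathcal A\varphi(h)\le\varphi'(h)\,\mathcal Ah-y\,\varphi''(h)\,(\partial_\rho h)^2 .
$$

From Eq. (12), we have $\mathcal Ah=\mathcal R-V(y+h)\le-V(y+h/\gamma)$.

Furthermore, $2(\partial_\rho h)^2\ge Vh$. After multiplication by $\rho^4e^{2\rho}$, this inequality reads

$$
2(e^\rho-1-\rho)^2\ge\rho^2(\rho e^\rho-e^\rho+1).
$$

Both sides start at order $\rho^4$. Their coefficients of $\rho^n/n!$ are $2^{n+1}-4(n+1)$ and $n(n-1)(n-3)$. These are equal for $n=4,5$, and the former is larger for $n\ge6$.

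Combining these estimates, we arrive at

$$
L\varphi(h)\le-V\Big[\frac y2h\varphi''+\Big(y+\frac h\gamma\Big)\varphi'-\varphi\Big]. \tag{15}
$$

The bracket vanishes for $\varphi(h)={}_1F_1(-\gamma;2;-\xi)$ with $\xi=2h/(\gamma y)$. By Kummer's transformation, $\varphi'$ and $\varphi''$ are positive multiples of $e^{-\xi}{}_1F_1(2+\gamma;3;\xi)$ and $e^{-\xi}{}_1F_1(2+\gamma;4;\xi)$. The function $\varphi$ is therefore increasing and convex, as assumed. With $\varphi(0)=1$, Eq. (7) proves Eq. (9a).

## IV. Finite Temperature

In equilibrium, the $\uparrow\uparrow\downarrow$ loss rate per unit volume is $\beta^{(0)}_{\rm AD}\,g_2\,n_\uparrow n_{\rm cc}$. Here $n_\uparrow$ and $n_{\rm cc}$ are the densities of free atoms and cc molecules, and $g_2$ is their normalized pair correlation at contact. This rate includes both atom-dimer relaxation and three-body recombination into deep states. We consider a nondegenerate gas, to leading order in the fugacities, and return to the units of Sec. II A.

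### A. Dependence on the mass ratio

We set $t=1/k_BT$ and use $\rho/c$ as the relative coordinate. Let $G_u(t;\rho,\rho')$ be the *s*-wave kernel of $e^{-t\hat H}$ in the atom-cc molecule sector. Then

$$
g_2=(4\pi t)^{3/2}\,G_u(t;0,0)/\mathcal G(t), \tag{16}
$$

where $\mathcal G(t)$ is the propagator of a single cc molecule at rest, which does not depend on $u$.

According to Eq. (2), the Laplace transform of $G_u$ is

$$
R^*\Big[R^*(s-\nabla^2)-\frac1a+\int d\lambda\,(1-e^{-s\tau}W_\tau)\Big]^{-1}.
$$

In the rescaled coordinate, $W_\tau$ is given by Eq. (5) with $c$ replaced by 1. The mass ratio therefore enters only through the term $-\sinh(uz)/uz$.

We temporarily restrict the integral to $\tau>\tau_0$ and expand in $W_\tau$. In the time domain, each term is a convolution of the factors

$$
\exp\!\Big[-\frac{t}{R^*}\Big(\frac{1}{\sqrt{\pi\tau_0}}-\frac1a\Big)\Big]P_t
\qquad\text{and}\qquad
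\frac{W_\tau}{R^*\sqrt{4\pi\tau^3}} .
$$

Only finitely many terms contribute at given $t$. All kernels are nonnegative, and $W_\tau$ decreases with $u$, so $G_u$ decreases with $u$. For $\tau_0\to0$, the omitted part vanishes relative to the kinetic term $R^*(s-\nabla^2)$. The Laplace transforms then converge, and the ordering carries over to the continuous limiting kernels.

We conclude that, at fixed $m_r$, $a$, $R^*$, and $T$,

$$
g_2(u)\le g_2(u')\qquad\text{for }u>u'. \tag{17}
$$

This holds on both sides of the resonance and for arbitrarily large mass ratios. The threshold function $\eta_{\rm AD}$ is ordered in the same way. Indeed, in the rescaled coordinate the solution for $u'$ obeys $L_uf_{u'}\ge0$, and Eq. (7) applies.

### B. Heavy-dimer limit

For $u=0$, the $\downarrow$ atom is immobile. The $\uparrow$ atoms are then independent fermions coupled to a single level [12]. An eigenstate with energy $E_j$ and closed-channel amplitude $d_j$ has the open-channel part

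$$
\psi_j(r)=\frac{d_j}{\sqrt{4\pi R^*}}\Big[\frac1r-\frac1a-R^*E_j+O(r)\Big].
$$

For a Slater determinant of two such states, the amplitude to find an atom at the cc molecule is

$$
\lim_{r\to0}(d_i\psi_j-d_j\psi_i)=\sqrt{R^*/4\pi}\;d_id_j(E_i-E_j).
$$

Summing over occupied pairs gives the loss rate per $\downarrow$ atom in a Fermi sea of any density and temperature,

$$
\Gamma=\beta^{(0)}_{\rm AD}\frac{R^*}{4\pi}(I_0I_2-I_1^2),\qquad I_n=\int dE\,A(E)\,n_F(E)\,E^n. \tag{18}
$$

Here $n_F$ is the Fermi function and $A$ is the spectral function of the level. For $a>0$,

$$
A(E)=Z\delta(E+\kappa^2)+\frac{R^*\sqrt E/\pi}{(E+\kappa^2)[(1+x)^2+R^{*2}E]}, \tag{19}
$$

where the second term is present for $E>0$.

In the nondegenerate limit, Eq. (18) becomes

$$
g_2(0)=\sqrt{4\pi}\,R^*t^{3/2}\,\mathcal G\,\partial_t^2\ln\mathcal G, \tag{20}
$$

with

$$
\mathcal G=\int dE\,A\,e^{-tE}=\frac{\kappa e^{\kappa^2t}\,\mathrm{erfc}(-\kappa\sqrt t)+\kappa'e^{\kappa'^2t}\,\mathrm{erfc}(\kappa'\sqrt t)}{\kappa+\kappa'},\qquad \kappa'=\kappa+\frac1{R^*}.
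$$

### C. A bound for all mixtures

The factor $\partial_t^2\ln\mathcal G$ is the variance of the energy under the weight $Ae^{-tE}$. It cannot exceed the second moment about $E=-\kappa^2$. Using Eq. (19), we find that $g_2(0)$ is at most the Maxwell average of

$$
\frac{x^2+R^{*2}E}{(1+x)^2+R^{*2}E}.
$$

This function is concave in $E$. Jensen's inequality and Eq. (17) then give, for $1/a\ge0$ and every mass ratio,

$$
g_2\le\frac{x^2+\tfrac32\Theta}{(1+x)^2+\tfrac32\Theta},\qquad \Theta=\frac{2m_rR^{*2}k_BT}{\hbar^2}. \tag{21}
$$

The atom-dimer scattering states form an orthogonal subset of all three-body states, and they contribute $e^{\kappa^2t}\eta_{\rm AD}(T)$ to $\mathcal Gg_2$. Here $\eta_{\rm AD}(T)$ is the thermally averaged suppression function. The continuum in Eq. (19) has total weight $1-Z$, so $\mathcal G\le Ze^{\kappa^2t}+1-Z$. We obtain

$$
\eta_{\rm AD}(T)\le\Big[Z+(1-Z)e^{-|\epsilon_0|/k_BT}\Big]\frac{x^2+\tfrac32\Theta}{(1+x)^2+\tfrac32\Theta}. \tag{22}
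$$

At $T=0$, the right-hand side is $2x^3/[(1+2x)(1+x)^2]$. This value is attained for $u\to0$, so no smaller mass-independent bound exists.

## V. Comparison with Experiment and Other Fermi-Fermi Systems

Table I lists the intervals given by Eqs. (8) and (9). For Li atoms colliding with LiK dimers, the bounds agree to within 3% for all $R^*/a\ge1$. This range contains all the atom-dimer data of Ref. [4], so the single formula in Eq. (10) can replace the numerical curve used there.

**Table I.** Intervals for $\eta_{\rm AD}$ at threshold, obtained by evaluating Eqs. (8) and (9) and rounding outward.

| $R^*/a$ | Li + LiK ($u=0.131$) | Equal masses | K + LiK ($u=0.869$) |
|---|---|---|---|
| 6 | 0.3504–0.3512 | 0.268–0.281 | 0.037–0.059 |
| 2 | 0.1619–0.1635 | 0.096–0.116 | 0.0039–0.0114 |
| 1 | 0.0766–0.0787 | 0.035–0.051 | $(0.43\text{–}2.8)\times10^{-3}$ |
| 0.3 | 0.0098–0.0120 | 0.0024–0.0067 | $(0.9\text{–}93)\times10^{-6}$ |

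At a detuning of $-40$ mG from the 155-G resonance, where $R^*/a\approx1.8$, we find $\eta_{\rm AD}\approx0.15$. With the fitted value $\beta^{(0)}_{\rm LiD}=1.8(2)\times10^{-10}\,\mathrm{cm^3/s}$, this gives a rate five to six times below the $1.5\times10^{-10}\,\mathrm{cm^3/s}$ measured for closed-channel-dominated dimers. Reference [4] reports a factor of roughly five. For K + LiK at $R^*=a$, our interval agrees with the suppression by three orders of magnitude found numerically [7].

The atom-dimer scattering length provides a further check. The $1/\rho$ tail of Eq. (14) gives

$$
\kappa a_{\rm AD}\ge y^{-1}\big[1-(1-u^2/2)/y+O(y^{-2})\big].
$$

The two terms shown coincide with the diagrammatic expansion in Eq. (17) of Ref. [3].

In any mixture, Eq. (17) shows that the light atoms are the less strongly suppressed collision partners. This is also the channel for which our bounds are sharpest. For $R^*/a\ge1$, Eq. (10) is accurate to 2% for Li + LiCr and to 7% for K + DyK.

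Equation (22) turns the stability estimate of Ref. [4] into a guarantee for the *s*-wave atom-dimer channel. At zero temperature, $R^*/a\le1/4$ ensures $\eta_{\rm AD}<10^{-2}$. At finite temperature, the same is ensured by

$$
R^*/a\le1/5,\qquad k_BT\le|\epsilon_0|/3. \tag{23}
$$

Both statements hold for every mass ratio, including those above the Efimov threshold of 13.6, which Ref. [4] left aside.

This guarantee does not extend to *p*-wave relaxation, whose bare rate is small at ultracold energies [3] and which the model omits. For angular momentum $\ell$, the bracket in Eq. (5) becomes $i_\ell(z)-(-1)^\ell i_\ell(uz)$, with $i_\ell$ the modified spherical Bessel function. For $\ell=1$, the argument of Sec. IV A therefore gives the opposite ordering. Exchange enhances the *p*-wave correlation at contact, and it does so increasingly for heavier atoms.

## VI. Summary and Conclusion

We have shown that the *s*-wave three-body equation for two fermions and a third atom has a positive kernel in position space, in spite of the fermionic exchange sign. This yields closed-form bounds on the atom-dimer suppression function for all mass ratios and detunings. They determine the measured Li + LiK curve to within 3% without a numerical solution of the integral equation. The same positivity orders the loss rates by mass ratio at every temperature, so the exactly solvable heavy-dimer limit bounds the losses in all Fermi-Fermi mixtures.

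Two limitations remain. For heavy atoms close to resonance, the interval between our bounds is wide, although the upper bound already establishes a strong suppression. Our method also does not cover dimer-dimer collisions, for which we have found no corresponding positivity. For these, the numerical results of Ref. [4] are still required.

## Appendix: Spectral representation of the residual

Here we prove Eqs. (11) and (12) for $0<u<1$, with lengths in units of $1/\kappa$.

**Fourier transform.** The transform of $h$ is $(2\pi)^3\delta(\mathbf p)-4\pi[p^{-2}-(1+p^2)^{-1}]$. With $w=\sqrt{1+c^2p^2}$, we use the standard integral

$$
\int\frac{d^3q}{2\pi^2}\frac{1}{(q^2+\alpha^2)[(\mathbf q+u\mathbf p)^2+w^2]}=\int_\alpha^\infty\frac{ds}{(w+s)^2+u^2p^2}.
$$

The transform of $\mathcal R=\mathcal Kh$ is then $4\pi r(p^2)$, where

$$
r(p^2)=\frac{1}{1+p^2}\Big(1-\frac{c^2}{1+w}\Big)-\int_0^1\frac{ds}{1+p^2+2sw+s^2}. \tag{A1}
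$$

Since $\mathrm{Im}\,w$ has the sign of $\mathrm{Im}\,p^2$, this function is analytic away from the cut $p^2\le-1$. It has a pole with residue $u$ at $p^2=-1$, and its other singularities are at most logarithmic. At infinity, it decays faster than $p^{-2}$. Cauchy's theorem gives

$$
r=\frac{u}{p^2+1}-\int_1^\infty\frac{\sigma(\mu)\,d\mu}{p^2+\mu^2},\qquad
\sigma=\frac{2\mu}{\pi}\mathrm{Im}\,r(-\mu^2+i0),\qquad\int_1^\infty\sigma\,d\mu=u. \tag{A2}
$$

Transforming back yields the representation in Eq. (11).

**Positivity.** For $1<\mu<1/c$, the quantity $w$ is real. The only imaginary part comes from a zero of the denominator at $s=u\mu-w$. Hence $\sigma=1/u$ if $u\mu-w<1$, and $\sigma=0$ otherwise. It follows that $\sigma=1/u$ on the interval $1<\mu<1+s_1$, where

$$
s_1=\begin{cases}1/c-1,&u^2\le1/2,\\ 2u-1,&u^2\ge1/2.\end{cases}
$$

Since $2uc\le1$, we have $s_1\ge2u-1$ in both cases.

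For $\mu>1/c$, we have $w=i\bar w$ with $\bar w=\sqrt{c^2\mu^2-1}$. The first term of Eq. (A1) has imaginary part $-\bar w/[\mu^2(\mu^2-1)]$. In the second term, we substitute $\xi=s^2$. Together they give

$$
\sigma=\frac{2\mu\bar w}{\pi}\int_0^1d\xi\left[\frac{1}{(\mu^2-1+\xi)^2-4u^2\mu^2\xi}-\frac{1}{(\mu^2-1+\xi)^2}\right]. \tag{A3}
$$

The first denominator equals $|1-\mu^2+s^2+2is\bar w|^2$ and is positive. Therefore $\sigma\ge0$.

**Moments.** Setting $p=0$ in Eqs. (A1) and (A2) gives

$$
\int d\mu\,\sigma\,(1-\mu^{-2})=u^2/2. \tag{A4}
$$

The moment $r_0=\int d\mu\,\sigma\,(\mu-1)$ equals $\mathcal R(0)$. To compute it, we write $h=1-\frac2\pi\int_0^\infty dp\,j_0(p\rho)/(1+p^2)$, with $j_0(z)=\sin z/z$. We apply Eq. (4) and substitute $z=p\rho$, which gives

$$
\mathcal R=\frac2\pi\int_0^\infty dz\,\frac{e^{-\rho}-e^{-X}j_0(uz)-(X-\rho)j_0(z)}{\rho^2+z^2},\qquad X=\sqrt{\rho^2+c^2z^2}.
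$$

The numerator is bounded, and it is $O(\rho^2+z^2)$ for small arguments. We may thus take $\rho\to0$ under the integral,

$$
r_0=\frac2\pi\int_0^\infty\frac{dz}{z^2}\big[1-e^{-cz}j_0(uz)-c\sin z\big].
$$

The product $e^{-cz}j_0(uz)$ is the average of $e^{-\alpha z}$ over the segment $\alpha=c+ik$, $|k|\le u$. We also have

$$
\int_0^\infty\frac{dz}{z^2}(1-e^{-\alpha z}-\alpha ze^{-z})=\alpha(1-\ln\alpha),\qquad
\int_0^\infty\frac{dz}{z^2}(ze^{-z}-\sin z)=-1.
$$

Hence $r_0$ is the average of $-(2/\pi)\,\alpha\ln\alpha$ over that segment,

$$
r_0=\frac{uc-(1-2u^2)\arcsin u}{\pi u}=\frac{4u^2}{\pi}\int_0^1dk\,k\,\frac{\arcsin(uk)}{u}\le\frac{u^2}{2}. \tag{A5}
$$

The inequality holds because the last integrand increases with $u$, and $r_0=1/2$ at $u=1$.

For $\mu\ge1$, we have

$$
\tfrac12(1-\mu^{-2})\le1-\mu^{-1}\le\tfrac12(1-\mu^{-2})+\tfrac18(\mu-1).
$$

Integrating against $\sigma$ and using Eqs. (A4) and (A5) gives the bounds on $b$ in Eq. (12).

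**Upper bound on the residual.** Let $\Pi(s)=\int_{1+s}^\infty\sigma\,d\mu$ and $\Pi_0(s)=u\max(1-s,0)$. Integration by parts gives

$$
uh-\frac{\mathcal R}{V}=\rho\int_0^\infty ds\,e^{-s\rho}\,[\Pi_0(s)-\Pi(s)].
$$

After a second integration by parts, it suffices to show that $\int_0^{s_0}(\Pi_0-\Pi)\,ds\ge0$ for all $s_0$.

Put $s_*=1-\sqrt{1-u}$. We first check that $s_1\ge u^2s_*$. For $u^2\le1/2$, this follows from $s_1\ge u^2/2$ and $s_*\le1/2$. For $u^2\ge1/2$, we have

$$
s_1/u^2=1-(1-u)^2/u^2\ge1-2(1-u)^2\ge s_* .
$$

For $s\le s_*$, the point $1+u^2s$ therefore lies in the interval where $\sigma=1/u$. As $\Pi$ is nonincreasing,

$$
\Pi(s)\le\Pi(u^2s)=u-us=\Pi_0(s).
$$

This settles the case $s_0\le s_*$. For $s_0\ge s_*$, Eq. (A5) gives

$$
\int_0^{s_0}\Pi_0\,ds\ge u\Big(s_*-\frac{s_*^2}{2}\Big)=\frac{u^2}{2}\ge r_0=\int_0^\infty\Pi\,ds .
$$

This proves $\mathcal R\le uVh$ and completes the derivation of Eq. (12).

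## References

[1] C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[2] D. S. Petrov, C. Salomon, and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004); J. Phys. B **38**, S645 (2005).

[3] J. Levinsen and D. S. Petrov, Eur. Phys. J. D **65**, 67 (2011); arXiv:1101.5979.

[4] M. Jag, M. Cetina, R. S. Lous, R. Grimm, J. Levinsen, and D. S. Petrov, Phys. Rev. A **94**, 062706 (2016); arXiv:1608.07425.

[5] S. Finelli *et al.*, "Ultracold LiCr: a new pathway to quantum gases of paramagnetic polar molecules," arXiv:2402.08337.

[6] A. Canali *et al.*, "Optically trapped Feshbach molecules of fermionic ¹⁶¹Dy and ⁴⁰K: Role of light-induced and collisional losses," arXiv:2512.13521.

[7] D. S. Petrov, "The few-atom problem," arXiv:1206.5752.

[8] F. Werner and X. Leyronas, "Three-body contact for fermions. I. General relations," arXiv:2211.09765; X. Leyronas and F. Werner, "Three-body contact for fermions. II. Non-degenerate limit," arXiv:2608.15324.

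[9] G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP **4**, 648 (1957).

[10] D. Ferretti and A. Teta, "Some remarks on the regularized Hamiltonian for three bosons with contact interactions," arXiv:2207.00313.

[11] F. Alzetto, R. Combescot, and X. Leyronas, "Atom-dimer scattering length for fermions with different masses: analytical study of limiting cases," arXiv:1007.3895.

[12] R. Schmidt, M. Knap, D. A. Ivanov, J.-S. You, M. Cetina, and E. Demler, Rep. Prog. Phys. **81**, 024401 (2018); arXiv:1702.08587.
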